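\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vr}{\bar v}
\newcommand{\wb}{\bar w}
\newcommand{\bN}{\mathbf N}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Well-posedness for 2d integrate-and-fire neurons]{A short proof of well-posedness for a mean-field model of two-dimensional nonlinear integrate-and-fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a delayed McKean--Vlasov equation, driven by a Poisson measure, for a neuron with adaptation whose potential may blow up between spikes. Veltz proved that it has a unique solution and that the mean firing rate is continuous. We give a short, elementary proof of this theorem. One differentiation bounds the density of the next spike time. An induction then bounds the density of the $n$-th spike time by the terms of an exponential series, and the firing rate is the sum of these densities. This yields non-accumulation of spikes, finiteness of the rate and its continuity together. The proof needs weaker assumptions than the original one and covers the Izhikevich nonlinearity.
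\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simpler proof of the existence and uniqueness theorem of Veltz \cite[Theorem~17]{Vel} for the mean-field neuron model proposed in \cite{ACV}.

\subsection{The model}
The state of a neuron is $X=(V,W)$, its membrane potential and its adaptation variable. It fires at rate $\lambda(V)$, and a spike sends the state $(v,w)$ to
\[
\Delta(v,w):=(\vr,w+\wb).
\]
Let $\bN$ be a Poisson measure on $\R_+\times\R_+$ with intensity $du\,dz$, and let $X_0=(V_0,W_0)$ be independent of $\bN$. A neuron which receives a deterministic current $\kappa$ obeys the ``linearised'' equation
\begin{equation}\label{eq:L}\tag{L}
\begin{aligned}
V_t&=V_0+\int_0^t\bigl[F(V_u)-W_u+I+\kappa(u)\bigr]du+\int_{[0,t]\times\R_+}(\vr-V_{u-})\mathbf 1_{\{z\le\lambda(V_{u-})\}}\bN(du,dz),\\
W_t&=W_0+\int_0^t(V_u-W_u)\,du+\int_{[0,t]\times\R_+}\wb\,\mathbf 1_{\{z\le\lambda(V_{u-})\}}\bN(du,dz).
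\end{aligned}
\end{equation}
In a large excitatory network with coupling $J$ and transmission delay $D$, the current is expected to be $J$ times the delayed mean firing rate. With the convention $X_t=X_0$ for $t\le0$, the McKean--Vlasov equation is therefore
\begin{equation}\label{eq:MKV}\tag{MKV}
X\text{ solves \eqref{eq:L} with }\kappa(t)=J\,\E\lambda(V_{t-D}),\quad t\geq 0.
\end{equation}

\subsection{Background and earlier work}
Common choices of $F$ are quadratic \cite{Izh}, exponential \cite{BG} or quartic \cite{TB}. For all of them the flow between spikes can explode in finite time. The rate $\lambda$ must then be unbounded, which is the source of the difficulty.

Scalar versions of \eqref{eq:MKV}, with a non-explosive flow and no delay, were solved in \cite{DGLP,FL,CTV}. The last of these works is built on a Volterra equation for the firing rate. A two-dimensional model with bounded rate and Lipschitz drift is treated in \cite{CLS}.

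For the present model, the only proof we know is that of \cite[Sections~4--6 and Appendix~C]{Vel}. It first cuts the phase plane into four regions and follows the trajectories through them. Accumulation of spikes is excluded with the theory of jumping Markov processes \cite{JS}. An integral equation is then solved on the reset line, and its solution is identified with $\E\lambda(V_t)$ by truncation. This is repeated for $\E\lambda^2(V_t)$, in order to justify an estimate by It\^o's formula and Gronwall's lemma.

\subsection{Goal of the paper}
We replace these steps by one estimate. In \cite{Vel}, an upper bound on $\lambda'(F+\alpha)-\lambda^2$ is used inside It\^o's formula. We use it deterministically: it bounds the time derivative of the density of the next spike. It follows that the density $f_n$ of the $(n+1)$-th spike time $T_{n+1}$ satisfies
\[
f_n(t)\le M\,\P(T_n\le t),\qquad\text{hence}\qquad f_n(t)\le M\frac{(Mt)^n}{n!}.
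\]
Since $\E\lambda(V_t)=\sum_n f_n(t)$, all the required properties can be read from this bound. Stochastic calculus, second moments, the integral equation and the four regions are no longer needed.

Several ingredients are borrowed. The spike-by-spike construction is classical \cite{Dav} and is used in \cite{CTV,Vel}. So is the method of steps for the delay, which we apply as in \cite[Section~6]{Vel}. The series $\sum f_n$ is the probabilistic form of the Neumann series for the integral equations of \cite{CTV,Vel}, and a factorial bound on the iterated kernel appears in \cite[Proposition~29]{Vel}. Confining the flow above a curve is an idea of \cite{TB,Vel}, and inequality \eqref{eq:HG} below is adapted from \cite[Appendix~C]{Vel}. No result of these papers is used in our proofs. Apart from basic facts on ODEs and integration, we rely only on the strong Markov property of $\bN$.

\subsection{Plan of the paper}
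Sections~\ref{s:not} and~\ref{s:main} contain the assumptions and the results. Section~\ref{s:flow} proves two lemmas on the flow. We solve \eqref{eq:L} in Section~\ref{s:lin} and \eqref{eq:MKV} in Section~\ref{s:nl}. Examples are given in Section~\ref{s:app}.

\section{Notations and assumptions}\label{s:not}
Throughout, $I,\vr\in\R$, $J\ge0$, $\wb\ge0$ and $D>0$. We write $\mathcal C_+:=C(\R_+,\R_+)$.

\subsection{Deterministic part}
\begin{assumption}\label{as:F}
$F\in C^1(\R)$ is bounded from below.
\end{assumption}

Given $\kappa\in\mathcal C_+$, $s\ge0$ and $x=(x_1,x_2)\in\R^2$, we denote by $(v(t),w(t))$, $s\le t<t_\infty$, the maximal solution of
\begin{equation}\label{eq:ode}
\dot v=F(v)-w+I+\kappa(t),\qquad \dot w=v-w,\qquad (v(s),w(s))=x.
\end{equation}

\begin{definition}
A \emph{barrier} is a non-increasing function $g\in C^1(\R)$ such that
\begin{equation}\label{eq:barrier}
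g'(v)\bigl(F(v)-g(v)+I\bigr)\le v-g(v)\qquad\text{for all }v\in\R.
\end{equation}
\end{definition}

The main example is a \emph{separatrix} \cite[Definition~5]{Vel}. This is a trajectory of \eqref{eq:ode} with $\kappa=0$ which comes from $v=-\infty$ below the $v$-nullcline, that is with $\dot v>0$. It is followed until it first meets the diagonal, at a point $(w^*,w^*)$ with $w^*<\min F+I$, and is then continued as a horizontal half-line. The set called a partition in \cite{Vel} is the region $\mathcal P$ on or above this curve. We check in Section~\ref{s:nl} that a separatrix is the graph of a barrier.

\subsection{Stochastic part}
\begin{assumption}\label{as:lambda}
$\lambda\in C^1(\R)$ is positive and non-decreasing. For every $\alpha\ge0$ with $\alpha>-\inf F$:
\begin{enumerate}
\item[(a)] there is $C_\alpha>0$ such that $\lambda'(F+\alpha)-\lambda^2\le C_\alpha$ on $\R$;
\item[(b)] $\lambda(v)\exp\bigl(-\int_0^v\frac{\lambda}{F+\alpha}\bigr)\to0$ as $v\to+\infty$.
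\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:init}
$\E\lambda(V_0)<\infty$, and there are a barrier $g$ and $w^*\in\R$ such that $W_0\ge\max(w^*,g(V_0))$ a.s.
\end{assumption}

Along the solution of \eqref{eq:ode}, define for $s\le t<t_\infty$
\[
H(s,x,t):=\exp\Bigl(-\int_s^t\lambda(v(u))\,du\Bigr),\qquad p(s,x,t):=\lambda(v(t))\,H(s,x,t),
\]
and set $H=p=0$ for $t\ge t_\infty$. These will be the survival function and the density of the next spike time. They are Borel in $(s,x,t)$, because the flow is continuous on its open domain.

Let $(\cF_t)$ be the completed filtration generated by $X_0$ and $\bN$. As in \cite[Definition~16]{Vel}, a solution is an adapted c\`adl\`ag process for which the equation holds a.s. For \eqref{eq:MKV}, one also asks that $t\mapsto\E\lambda(V_t)$ be locally integrable. Uniqueness is meant pathwise.

\section{Main results}\label{s:main}
\begin{theorem}\label{th:main}
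Under Assumptions~\ref{as:F}, \ref{as:lambda} and~\ref{as:init}, equation \eqref{eq:MKV} has a unique solution on $\R_+$, and $t\mapsto\E\lambda(V_t)$ is finite and continuous.
\end{theorem}

This contains the theorem of \cite{Vel}, which we restate with its hypotheses written out.

\begin{corollary}[{\cite[Theorem~17]{Vel}}]\label{cor:V}
The conclusion of Theorem~\ref{th:main} holds under the following conditions.
\begin{enumerate}
\item[(i)] $F$ is $C^1$ and strictly convex, $\lim_{-\infty}F'<-3$, and $\liminf_{v\to+\infty}F(v)/v^{2+\epsilon}>0$ for some $\epsilon>0$.
\item[(ii)] $\lambda$ is $C^1$, positive and non-decreasing, and $\int_{v_1}^\infty\lambda/F=\infty$, where $v_1$ is such that $F>0$ on $[v_1,\infty)$. For all $\alpha\ge0$,
\[
\sup_{\R}\bigl(\lambda'(F+\alpha)-\lambda^2\bigr)<\infty,\qquad
\sup_{v\ge v_1}\lambda(v)^2\exp\Bigl(-\int_{v_1}^v\frac{\lambda}{F+\alpha}\Bigr)<\infty.
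\]
\item[(iii)] $\E\lambda(V_0)<\infty$, and the law of $X_0$ is supported in the region $\mathcal P$ above a separatrix.
\end{enumerate}
\end{corollary}

We do not address the case $D=0$, which is left open in \cite{Vel}, nor the results of that paper on stationary distributions.

\section{Two lemmas on the deterministic flow}\label{s:flow}
From here to the end of the proof of Theorem~\ref{th:main}, Assumptions~\ref{as:F}, \ref{as:lambda} and~\ref{as:init} are in force. In this section and the next, $\kappa\in\mathcal C_+$ is fixed.

We first bound $w$ from below. Choose $m\le\min(w^*,\vr)$ so small that $c:=g(m)-m\ge0$, and let
\[
K:=\{(v,w): w\ge m,\ w\ge g(v)-c\}.
\]
Then $X_0\in K$ a.s.

\begin{lemma}\label{lem:K}
The set $K$ is invariant under $\Delta$ and under the forward flow of \eqref{eq:ode}.
\end{lemma}
\begin{proof}
If $(v,w)\in K$, then $w+\wb\ge m=g(m)-c\ge g(\vr)-c$, so $\Delta(v,w)\in K$.

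Along a solution starting in $K$, put $y:=w-g(v)+c$. With $F,g,g'$ evaluated at $v(t)$,
\[
\dot y=\bigl[v-g-g'(F-g+I)\bigr]+c(1-g')-g'\kappa+(g'-1)y\ \ge\ (g'-1)y,
\]
by \eqref{eq:barrier} and $g'\le0$. Hence $y$ stays non-negative. At a time where $w<m$, we would then have $g(v)\le w+c<g(m)$, so that $v>m>w$ and $\dot w>0$. Thus $w$ cannot go below $m$.
\end{proof}

\begin{lemma}\label{lem:p}
\leavevmode
\begin{enumerate}
\item[(i)] For each $T>0$ there is $C$ such that $p(s,x,t)\le\lambda(x_1)+C$ for all $x\in K$ and $0\le s\le t\le T$.
\item[(ii)] For $x\in K$ and $s\ge0$, the functions $H(s,x,\cdot)$ and $p(s,x,\cdot)$ are continuous on $[s,\infty)$. In particular, $1-H(s,x,t)=\int_s^tp(s,x,u)\,du$ for all $t\ge s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop $s,x$ from the notation. Given $T$, take $\alpha\ge0$ with $\alpha>-\inf F$ and $\alpha\ge I-m+\max_{[0,T]}\kappa$. Since $w\ge m$ by Lemma~\ref{lem:K},
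\begin{equation}\label{eq:vdot}
\dot v\le F(v)+\alpha\qquad\text{on }[s,T]\cap[s,t_\infty).
\end{equation}

\textbf{Point (i).} On this interval, $\lambda'\ge0$ and Assumption~\ref{as:lambda}(a) give
\[
\dot p=\bigl(\lambda'(v)\dot v-\lambda(v)^2\bigr)H\le C_\alpha H\le C_\alpha .
\]
As $p(s)=\lambda(x_1)$ and $p=0$ from $t_\infty$ on, we may take $C=C_\alpha T$.

\textbf{Point (ii).} We must show that if $t_\infty<\infty$, then $H$ and $p$ tend to $0$ as $t\uparrow t_\infty$. Take $T=t_\infty$ and let $G(v):=\int_{x_1}^v\lambda/(F+\alpha)$. By \eqref{eq:vdot}, $\frac{d}{dt}G(v(t))\le\lambda(v(t))$, whence
\begin{equation}\label{eq:HG}
H(t)\le e^{-G(v(t))},\qquad s\le t<t_\infty.
\end{equation}
By Assumption~\ref{as:lambda}(b), $\lambda e^{-G}\to0$ at $+\infty$. So does $e^{-G}$, since $\lambda$ is positive and non-decreasing.

The function $v$ is not bounded above on $[s,t_\infty)$. Otherwise $\dot w\le v-m$ would make $w$ bounded, and $\dot v\ge\inf F-w+I$ would then bound $v$ from below. The solution would be bounded, contradicting $t_\infty<\infty$. As $H$ is non-increasing, \eqref{eq:HG} gives $H(t)\to0$.

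Finally, given $\varepsilon>0$, choose $R$ such that $\lambda e^{-G}\le\varepsilon$ on $[R,\infty)$. Distinguishing the cases $v(t)\ge R$ and $v(t)<R$, we get $p(t)\le\max(\varepsilon,\lambda(R)H(t))$. Hence $p(t)\to0$.
\end{proof}

\section{The linearised process}\label{s:lin}
We use the strong Markov property of $\bN$ \cite[Chapter~II, \S6]{IW}: if $\tau$ is a stopping time, then on $\{\tau<\infty\}$ and conditionally on $\cF_\tau$, the restriction of $\bN$ to $(\tau,\infty)\times\R_+$ is a Poisson measure with intensity $du\,dz$.

\begin{proposition}\label{prop:L}
Equation \eqref{eq:L} has a solution $X^\kappa=(V^\kappa,W^\kappa)$ on $\R_+$, and $t\mapsto\E\lambda(V^\kappa_t)$ is finite and continuous. For every $T$, any c\`adl\`ag process that satisfies \eqref{eq:L} on $[0,T]$ is a.s.\ equal to $X^\kappa$ on $[0,T]$.
\end{proposition}
\begin{proof}
\textbf{Step 1: construction.} Set $T_0:=0$. Suppose that the stopping time $T_n$ is defined and that $X_{T_n}\in K$ on $\{T_n<\infty\}$. On this event, let $(v,w)$ solve \eqref{eq:ode} with $(s,x)=(T_n,X_{T_n})$, and put
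\[
T_{n+1}:=\inf\{u\in(T_n,t_\infty):\ \bN\text{ has an atom }(u,z)\text{ with }z\le\lambda(v(u))\},
\]
where $\inf\emptyset=\infty$. If $T_n=\infty$, put $T_{n+1}:=\infty$. For $T_n\le t<t_\infty$, the number of such atoms with $u\le t$ is, given $\cF_{T_n}$, Poisson with mean $\int_{T_n}^t\lambda(v(u))\,du<\infty$. Therefore $T_{n+1}>T_n$, the infimum is attained when it is finite, and
\begin{equation}\label{eq:surv}
\P(T_{n+1}>t\mid\cF_{T_n})=H(T_n,X_{T_n},t)\qquad\text{on }\{T_n\le t\},
\end{equation}
at first for $t<t_\infty$. If $t_\infty<\infty$, Lemma~\ref{lem:p}(ii) shows that $T_{n+1}<t_\infty$ a.s., so \eqref{eq:surv} holds for all $t$. We can thus set $X_t:=(v(t),w(t))$ on $[T_n,T_{n+1})$ and, if $T_{n+1}<\infty$, $X_{T_{n+1}}:=\Delta(X_{T_{n+1}-})$. This point lies in $K$ by Lemma~\ref{lem:K}, and the induction continues. The resulting process is adapted and c\`adl\`ag, and it satisfies \eqref{eq:L} on $[0,\sup_nT_n)$.

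\textbf{Step 2: the main estimate.} For $n\ge0$, define
\[
f_n(t):=\E\bigl[p(T_n,X_{T_n},t)\,;\,T_n\le t\bigr].
\]
Conditioning on $\cF_{T_n}$ and using \eqref{eq:surv}, we obtain two identities:
\begin{equation}\label{eq:two}
\P(T_{n+1}\le t)=\int_0^tf_n(u)\,du,\qquad \E\bigl[\lambda(V_t)\,;\,T_n\le t<T_{n+1}\bigr]=f_n(t).
\end{equation}
The first uses $1-H=\int p$ and Fubini's theorem. The second holds because $V_t=v(t)$ on that event, $v$ is $\cF_{T_n}$-measurable, and $\lambda(v)H=p$.

Fix $T$, take $C$ from Lemma~\ref{lem:p}(i), and let $M:=C+\max(\E\lambda(V_0),\lambda(\vr))$. Since $V_{T_n}=\vr$ for $n\ge1$, that lemma gives $f_n(t)\le M\,\P(T_n\le t)$ for all $n\ge0$ and $t\le T$. By the first identity in \eqref{eq:two} and induction on $n$,
\begin{equation}\label{eq:fact}
\P(T_n\le t)\le\frac{(Mt)^n}{n!},\qquad f_n(t)\le M\frac{(Mt)^n}{n!},\qquad 0\le t\le T.
\end{equation}
As $T$ is arbitrary, $T_n\to\infty$ a.s., so $X^\kappa:=X$ is a solution on $\R_+$. Summing the second identity in \eqref{eq:two} over $n$,
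\begin{equation}\label{eq:sum}
\E\lambda(V_t)=\sum_{n\ge0}f_n(t)\le Me^{Mt},\qquad 0\le t\le T.
\end{equation}

\textbf{Step 3: continuity.} By \eqref{eq:fact} the series converges uniformly on $[0,T]$, so it suffices to show that each $f_n$ is continuous there. By Lemma~\ref{lem:p}, the integrand $t\mapsto p(T_n,X_{T_n},t)\mathbf 1_{\{T_n\le t\}}$ is bounded by the integrable variable $\max(\lambda(V_0),\lambda(\vr))+C$. It is continuous if $n=0$. If $n\ge1$, it is continuous at $t_0$ unless $T_n=t_0$, and this event is negligible by \eqref{eq:two}. Dominated convergence concludes.

\textbf{Step 4: uniqueness.} Let $Y$ be c\`adl\`ag and satisfy \eqref{eq:L} on $[0,T]$. Almost surely, both $X$ and $Y$ are bounded on $[0,T]$, so $\lambda$ is at most some $L<\infty$ along both paths. Only the finitely many atoms of $\bN$ in $[0,T]\times[0,L]$ can then cause a jump. Between the times of these atoms, both paths solve the ODE in \eqref{eq:ode}, for which uniqueness holds. At each of these times, both are given by the same function of their left limit. Since $Y_0=X_0$, the paths coincide.
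\end{proof}

\section{The nonlinear process}\label{s:nl}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:L}, the formula $\Gamma\kappa(t):=J\,\E\lambda(V^\kappa_{t-D})$ defines a map $\Gamma:\mathcal C_+\to\mathcal C_+$. By the uniqueness part of that proposition,
\[
\kappa=\kappa'\text{ on }[0,a]\quad\Longrightarrow\quad\Gamma\kappa=\Gamma\kappa'\text{ on }[0,a+D].
\]
Let $\kappa_1$ be the constant $J\,\E\lambda(V_0)$, and let $\kappa_{k+1}:=\Gamma\kappa_k$. Then $\kappa_2=\kappa_1$ on $[0,D]$, and by induction $\kappa_{k+1}=\kappa_k$ on $[0,kD]$. Hence there is $\kappa\in\mathcal C_+$ which equals $\kappa_k$ on $[0,kD]$ for each $k$, and it satisfies $\Gamma\kappa=\kappa$. The process $X^\kappa$ therefore solves \eqref{eq:MKV}, and its rate is finite and continuous.

Let $Y$ be any solution of \eqref{eq:MKV}. Suppose that $Y=X^\kappa$ a.s.\ on $[0,kD]$, as is the case for $k=0$. Then the current driving $Y$ equals $\kappa$ on $[0,(k+1)D]$, so $Y=X^\kappa$ a.s.\ on that interval by Proposition~\ref{prop:L}. Uniqueness follows by induction.
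\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V}]
By (i), $F\to+\infty$ at $\pm\infty$, which gives Assumption~\ref{as:F}.

Assumption~\ref{as:lambda}(a) is part of (ii). For (b), let $G(v):=\int_{v_1}^v\lambda/(F+\alpha)$. Since $F+\alpha\le2F$ near $+\infty$, (ii) shows that $G\to\infty$ and that $\lambda^2e^{-G}$ is bounded on $[v_1,\infty)$. Thus $\lambda e^{-G}=(\lambda^2e^{-G})^{1/2}e^{-G/2}\to0$.

It remains to check Assumption~\ref{as:init}. As $\dot v>0$ along the separatrix up to $(w^*,w^*)$, this part of the curve is the graph of a $C^1$ function $g$ on $(-\infty,w^*]$, with
\[
g'(v)=\frac{v-g(v)}{F(v)-g(v)+I}
\]
and a positive denominator. So \eqref{eq:barrier} holds there with equality, and $g'(w^*)=0$. The function $g(v)-v$ vanishes at $w^*$ with derivative $-1$ and has no zero to the left of $w^*$. It is therefore positive for $v<w^*$, where consequently $g'<0$. For $v\ge w^*$ we have $g=w^*$, and \eqref{eq:barrier} reads $0\le v-w^*$. Hence $g$ is a barrier, $g\ge w^*$, and $\mathcal P=\{w\ge g(v)\}$.
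\end{proof}

\section{Applications}\label{s:app}
Barriers can also be written down explicitly. For $g(v)=b-v$, condition \eqref{eq:barrier} reads $2b\le F(v)+3v+I$. If $F(v)+3v$ is bounded from below, this holds for all sufficiently negative $b$. Assumption~\ref{as:init} is then satisfied whenever $\E\lambda(V_0)<\infty$ and both $W_0$ and $V_0+W_0$ are a.s.\ bounded from below by a constant.

Now take $\lambda(v)=e^{v+k}$, and suppose that
\[
\lim_{v\to-\infty}e^vF(v)=0,\qquad\limsup_{v\to+\infty}e^{-v}F(v)<e^k.
\]
The function $\lambda'(F+\alpha)-\lambda^2=\lambda(F+\alpha-\lambda)$ tends to $0$ at $-\infty$ and is negative near $+\infty$. Moreover $\liminf_{+\infty}\lambda/(F+\alpha)>1$. So Assumption~\ref{as:lambda} holds. With the initial conditions above, Theorem~\ref{th:main} applies to:
\begin{itemize}
\item the exponential model $F(v)=e^v-av$ with $a\ge3$ and $k>0$, whereas \cite{Vel} takes $a>3$ and $k\ge\log2$;
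\item the quartic model $F(v)=v^4+2av$, for all $a,k\in\R$;
\item the Izhikevich model $F(v)=v(v-a)$, for all $a,k\in\R$, which the growth condition of \cite{Vel} excludes.
\end{itemize}

\end{document}
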